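\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Strong converse inequalities]{Strong converse inequalities for higher order Bernstein approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two classical ways of raising the approximation order of the Bernstein operator from $n^{-1}$ to $n^{-r}$: iterated Boolean sums and Butzer's linear combinations. For both, and for every $r$, we prove a strong converse inequality that involves a single value of $n$. The error of the Boolean sums is shown to be equivalent to $\omega^{2r}_\varphi(f,n^{-1/2})+n^{-r}E_1(f)$. The error of the linear combinations is determined, up to a term of the saturation order, by a realization functional. It is governed by $\omega^{2r}_\varphi$ exactly when an explicit polynomial has no zero on the imaginary axis. This is so for infinitely many even $r$, whereas for odd $r\ge3$ no $K$-functional describes the error.
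\end{abstract}

\maketitle

\section{Introduction}

A basic question about an approximation process is whether the size of its error, for each function and each degree, can be read off from the smoothness of the function. For the Bernstein polynomials
\[
B_nf(x)=\sum_{k=0}^nf(k/n)\binom nkx^k(1-x)^{n-k},\qquad f\in C[0,1],
\]
the answer is known. Let $\|\cdot\|$ be the uniform norm, let $\vp^2(x)=x(1-x)$, and let $\omega^m(f,t)=\sup_{0<h\le t}\|\Delta^m_{h\vp}f\|$ be the Ditzian--Totik modulus of smoothness \cite{DT}. Then
\begin{equation}\label{totik}
\|f-B_nf\|\asymp\omega^2(f,n^{-1/2}).
\end{equation}
The lower bound was conjectured in \cite{DI}, where such one-term estimates are named strong converse inequalities of type A, and it was proved in \cite{KZ,Totik}. For a survey, see \cite[Section 8]{Ditzian}.

The error in \eqref{totik} is not $o(1/n)$ unless $f$ is linear. To do better one has to give up positivity, and two constructions have long been used for this. Fix $r\ge1$. The error operator of the iterated Boolean sum (cf.\ \cite{Micchelli}) is
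\begin{equation}\tag{S}
T_n=(I-B_n)^r,
\end{equation}
and that of the linear combination (cf.\ \cite{Butzer} and \cite[Chapter 9]{DT}) is
\begin{equation}\tag{L}
T_n=I-\sum_{i=1}^rc_iB_{n_i},\qquad c_i=\prod_{j\ne i}\frac{n_i}{n_i-n_j}.
\end{equation}
In (L) we make the customary assumptions $n=n_1<\dots<n_r\le\Lambda n$ and $\sum|c_i|\le\Lambda$, with $\Lambda$ fixed.

\begin{rmk}
Suppose that $f(x)$ is to be estimated from tosses of a coin with success probability $x$. Up to sign, $T_nf(x)$ is the bias of the iterated bootstrap in case (S), and of the generalized jackknife in case (L); see \cite{JH}.
\end{rmk}

We write $\Pi_M$ for the polynomials of degree at most $M$, $P_M\in\Pi_M$ for the best approximation to $f$, and $E_M(f)=\|f-P_M\|$. Let $\nu=1$ in case (S) and $\nu=r$ in case (L), so that $T_n$ annihilates $\Pi_\nu$, and put
\[
e_n(f)=n^{-r}E_\nu(f).
\]
The direct estimate $\|T_nf\|\le C(\omega^{2r}(f,n^{-1/2})+e_n(f))$ is known in both cases, and so are weak converses that characterize the rates $O(n^{-\alpha})$, $\alpha<r$; see \cite{DT,GZ}. For (S), Draganov \cite{Draganov} proved a strong converse inequality that involves two different degrees. For (L), converse estimates that involve all degrees $k\ge n$ were studied by Xie \cite{Xie}, and a two-sided bound is available when the modulus of $f$ satisfies a growth condition \cite[Theorem 1]{JH}. To our knowledge, no analogue of \eqref{totik} has been obtained for any $r\ge2$.

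The purpose of this paper is to supply it. On polynomials one has a finite expansion $B_n=I+\sum_{k\ge1}n^{-k}A_k$, where $A_k$ is a differential operator of order $2k$ that degenerates at the endpoints; for instance, $A_1=\frac12\vp^2D^2$. We set
\begin{equation}\label{Aq}
\begin{aligned}
A&=A_1^r,& q(s)&=2^{-r}(s+1)\cdots(s+r-1)&&\text{in case (S)},\\
A&=A_r,& q(s)&=\frac1s\,[z^r]\Big(\frac{e^z-1}{z}\Big)^s&&\text{in case (L)}.
\end{aligned}
\end{equation}
Here $[z^r]$ denotes a Taylor coefficient, and $q$ is a polynomial of degree $r-1$. Our results may be summarized as follows.

\begin{thm}[outline]\label{main}
Let $f\in C[0,1]$. All constants below depend only on $r$ and $\Lambda$.

For the Boolean sums we have, for all $r$ and $n$,
\[
\|(I-B_n)^rf\|\asymp\omega^{2r}(f,n^{-1/2})+n^{-r}E_1(f).
\]
For the linear combinations we have, for all $r$ and $n\ge r^2$, with $N=\lfloor\sqrt n\rfloor$,
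\[
\|T_nf\|+e_n(f)\asymp E_N(f)+n^{-r}\|A_rP_N\|+e_n(f).
\]
The right hand side can be replaced by $\omega^{2r}(f,n^{-1/2})+e_n(f)$ if and only if $q$ has no zero on the imaginary axis. This condition holds if $r+1$ is prime or $r$ is a power of $2$. It fails for every odd $r\ge3$, and then no $K$-functional can take the place of the modulus.
\end{thm}

\begin{rmk}
Two finer points about (L) are left open. We do not decide the condition on $q$ for the remaining even $r$, the first of which is $14$. Also, for $r\ge3$ we do not remove the term $e_n(f)$ from the left hand side.
\end{rmk}

Section~\ref{prelim} collects background material. Section~\ref{endpoints} studies $A$ near the endpoints, which gives control of $T_n$ on polynomials of degree much smaller than $\sqrt n$. The remaining frequencies are treated in section~\ref{high}, by rescaling and a Liouville theorem. Section~\ref{converse} proves the converse inequality, and section~\ref{modulus} compares it with the modulus of smoothness.

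\section{Preliminaries}\label{prelim}

Throughout, $C$ depends only on $r$, $\Lambda$ and the fixed orders of the derivatives and moments involved, unless a subscript indicates otherwise. Note that $\|T_nf\|\le C\|f\|$.

We shall use the following results from \cite[Theorems 2.1.1, 7.2.1, 7.3.1, 8.4.7 and 8.4.8]{DT}. For small $t$ and large $M$,
\begin{gather}
\omega^m(f,t)\asymp\inf_g\big\{\|f-g\|+t^m\|\vp^mg^{(m)}\|\big\},\label{K}\\
E_M(f)+M^{-m}\|\vp^mP_M^{(m)}\|\le C\omega^m(f,1/M),\label{jackson}
\end{gather}
where $g^{(m-1)}$ is locally absolutely continuous. For $P\in\Pi_M$ and $M\ge3$,
\begin{equation}\label{markov}
\|\vp^{k+1}P'\|\le CM\|\vp^kP\|,\qquad\|\vp^kP\|\le C\max_{\vp\ge1/M}|\vp^kP|.
\end{equation}
The last inequality implies
\begin{equation}\label{schur}
\|\vp^kP\|\le CM^l\|\vp^{k+l}P\|.
\end{equation}

The cumulants of order at least two of a Bernoulli variable with mean $x$ are polynomials divisible by $\vp^2$. Expressing moments through cumulants, we obtain
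\begin{equation}\label{moments}
\frac1{j!}B_n\big((\cdot-x)^j\big)(x)=\sum_{j/2\le k<j}n^{-k}a_{k,j}(x),\qquad j\ge2,
\end{equation}
where $a_{k,j}$ is a polynomial divisible by $\vp^{2(j-k)}$, and $a_{k,2k}=\vp^{2k}/(2^kk!)$. Thus $A_k=\sum_{j=k+1}^{2k}a_{k,j}D^j$. Like $B_n$, each $A_k$ maps $\Pi_M$ into itself and commutes with the reflection $x\mapsto1-x$.

Let $\delta_n=(\vp^2/n+1/n^2)^{1/2}$. Since $|\delta_n^2(x)-\delta_n^2(y)|\le|x-y|/n$ and $\delta_n\ge1/n$, we have
\begin{equation}\label{tempered}
\max\Big\{\frac{\delta_n(x)}{\delta_n(y)},\frac{\delta_n(y)}{\delta_n(x)}\Big\}\le1+\frac{|y-x|}{\delta_n(x)}.
\end{equation}
From \eqref{moments} and \eqref{schur}, respectively, we get
\begin{gather}
B_k\big(|\cdot-x|^j\big)(x)\le C\delta_n^j(x),\qquad k\ge n,\label{absmom}\\
\|\delta_n^mP^{(m)}\|\le Cn^{-m/2}\|\vp^mP^{(m)}\|,\qquad P\in\Pi_M,\ M^2\le n.\label{deltaP}
\end{gather}

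The next three statements are of a standard kind, and are proved in Appendix~\ref{app}. We write
\[
|P|_k=\|P\|+\|\vp^{2k}P^{(2k)}\|.
\]

\begin{lem}\label{norms}
Let $P\in\Pi_M$. Then $\|\vp^{2l}P^{(j)}\|\le C|P|_k$ whenever $j\le2k$ and $l\ge\max(1,j-k)$. Moreover, $|P|_{k+1}\le CM^2|P|_k$ and $|A_jP|_k\le C|P|_{j+k}$. In particular,
\[
\|AP\|\le C|P|_r\le CM^{2r}\|P\|.
\]
\end{lem}

\begin{lem}\label{deriv}
If $0\le m\le j$, $n\le k\le\Lambda n$ and $g\in C^m[0,1]$, then $\|\delta_n^j(B_kg)^{(j)}\|\le C\|\delta_n^mg^{(m)}\|$.
\end{lem}

\begin{prop}\label{voro}
There are numbers $\kappa_n$, with $\Lambda^{-r}\le|\kappa_n|\le1$, such that
\[
\|T_nP-\kappa_nn^{-r}AP\|\le Cn^{-r-1}|P|_{r+1},\qquad P\in\Pi_M,\ M^2\le n.
\]
\end{prop}

Finally, the $c_i$ are the weights of Lagrange extrapolation to $0$ from the nodes $t_i=n/n_i$. Hence, for smooth $F$ and some $\xi\in[0,1]$,
\begin{equation}\label{lagrange}
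F(0)-\sum_ic_iF(t_i)=(-1)^r\,t_1\cdots t_r\,F^{(r)}(\xi)/r!.
\end{equation}

\section{Estimates near the endpoints}\label{endpoints}

In both cases $A=\sum_{j=2}^{2r}a_jD^j$, where $a_j$ is a polynomial divisible by $\vp^{2\max(1,j-r)}$ and $a_{2r}$ is a nonzero constant multiple of $\vp^{2r}$. For $A_1^r$ this follows by induction on $r$.

For smooth $f$, let $g=xf^{(r+1)}$ and $\theta=xD$. Then
\begin{equation}\label{theta}
x^{j-r}f^{(j)}=(\theta-1)\cdots(\theta-j+r+1)g,\qquad j>r,
\end{equation}
the product being empty for $j=r+1$. We claim that, with suitable polynomials $b_j$,
\begin{equation}\label{euler}
Af=q(\theta)g+x\sum_{j=r+1}^{2r}b_j\,x^{j-r}f^{(j)}+x\sum_{j=2}^rb_jf^{(j)}.
\end{equation}
Indeed, by \eqref{theta} this holds with some polynomial $\tilde q$ in place of $q$. For an integer $s>r$, the coefficient of $x^{s-r}$ in $Ax^s$ is then $s(s-1)\cdots(s-r)\tilde q(s-r)$. In case (S) this coefficient equals $2^{-r}\prod_{k=0}^{r-1}(s-k)(s-k-1)$. In case (L) we use
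\[
B_nx^s=n^{-s}\sum_kS(s,k)\,n(n-1)\cdots(n-k+1)\,x^k,
\]
where $S(s,k)$ are the Stirling numbers of the second kind. The coefficient is therefore
\[
S(s,s-r)=\frac{s!}{(s-r)!}\,[z^r]\Big(\frac{e^z-1}z\Big)^{s-r}.
\]
In both cases $\tilde q=q$.

No boundary conditions are imposed on $A$. As is usual at a regular singular point, we work instead with a weight whose exponent avoids the zeros of $q$.

\begin{lem}\label{elliptic}
Let $0\le\gamma<1$ be fixed, and suppose that $q$ has no zero with real part $\gamma$. Then every polynomial $P$ satisfies, on $[0,1]$,
\[
|\vp^{2(j-r)}P^{(j)}|\le C\vp^{2\gamma}Y_\gamma\quad(r<j\le2r),\qquad\text{where }Y_\gamma=\|\vp^{-2\gamma}AP\|+\|P\|.
\]
If $\gamma>0$, then also $\|P^{(j)}\|\le CY_\gamma$ for $j\le r$.
\end{lem}

\begin{proof}
Let $0<\eps<1/4$. On $[\eps,1-\eps]$ the leading coefficient of $A$ does not vanish. The inequality for intermediate derivatives therefore bounds $P,\dots,P^{(2r)}$ there by $C_\eps Y_\gamma$. By symmetry, it remains to consider $(0,\eps]$.

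Put $\|u\|_*=\sup_{0<x\le\eps}x^{-\gamma}|u(x)|$. If $u$ is a polynomial with $u(0)=0$, and $\re\lambda\ne\gamma$, then
\[
\|u\|_*\le|\re\lambda-\gamma|^{-1}\|(\theta-\lambda)u\|_*+\eps^{-\gamma}|u(\eps)|.
\]
To see this, integrate $(x^{-\lambda}u)'=x^{-\lambda-1}(\theta-\lambda)u$ from $0$ if $\re\lambda<\gamma$, and from $\eps$ otherwise. We apply it successively to the $r-1$ linear factors of $q(\theta)$, starting with $u=g=xP^{(r+1)}$. In view of \eqref{theta}, we obtain
\[
Z:=\sum_{j=r+1}^{2r}\|x^{j-r}P^{(j)}\|_*\le C\|q(\theta)g\|_*+C_\eps Y_\gamma,
\]
with $C$ independent of $\eps$. Since $|P^{(r+1)}|\le Z/x$ on $(0,\eps]$, we have $|P^{(j)}|\le C_\eps Y_\gamma+CZ\log(1/x)$ there for $j\le r$. Now \eqref{euler} gives
\[
Z\le C_\eps Y_\gamma+CZ\sup_{0<x\le\eps}x^{1-\gamma}\log(1/x).
\]
As $Z$ is finite, a small fixed $\eps$ yields $Z\le CY_\gamma$. The last assertion follows by integration, since $\vp^{2\gamma-2}$ is integrable for $\gamma>0$.
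\end{proof}

The choice $\gamma=0$ need not be allowed. One further derivative removes this difficulty.

\begin{prop}\label{key}
Whatever the zeros of $q$, every $P\in\Pi_M$, $M\ge3$, satisfies
\begin{equation}\label{key1}
\|\vp^{2r+1}P^{(2r+1)}\|\le CM\big(\|AP\|+\|P\|\big).
\end{equation}
If, in addition, $M^2\le n$, then
\begin{equation}\label{key2}
\|T_nP-\kappa_nn^{-r}AP\|\le C\,\frac{M^2}n\,n^{-r}\big(\|AP\|+\|P\|\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $\gamma\in(0,1/2)$ that is not the real part of a zero of $q$, and let $Y=\|AP\|+\|P\|$. Since $\vp^{-2}AP\in\Pi_M$, \eqref{schur} gives $\|\vp^{-2}AP\|\le CM^2Y$, and hence $Y_\gamma\le CM^{2\gamma}Y$. With $a_1=0$, we have
\[
\vp\,a_{2r}P^{(2r+1)}=\vp(AP)'-\sum_{j=2}^{2r}\vp\,(a_j'+a_{j-1})P^{(j)}.
\]
The first term is at most $CMY$, by \eqref{markov}. By Lemma~\ref{elliptic}, so are the terms with $j\le r$. For $j>r$ we have $|a_j'+a_{j-1}|\le C\vp^{2(j-r-1)}$, and the lemma bounds the corresponding term by $CM(M\vp)^{2\gamma-1}Y$. This is at most $CMY$ where $\vp\ge1/M$. The second inequality in \eqref{markov} now gives \eqref{key1}.

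By \eqref{markov} again, $|P|_{r+1}\le CM^2Y$, so \eqref{key2} follows from Proposition~\ref{voro}.
\end{proof}

\section{Limit operators and high frequencies}\label{high}

On the scale $\delta_n$, the Bernstein operators converge in the interior to the Gauss--Weierstrass operators, and at an endpoint to the Sz\'asz operators:
\[
G_tv(y)=\ex\,v(y+\sqrt t\,X),\quad y\in\rb;\qquad S_tv(y)=\ex\,v(tN_{y/t}),\quad y\ge0.
\]
Here $X$ is a standard normal variable and $N_a$ is Poisson with mean $a$. For a family $W=(W_t)$, let
\[
T[W]=(I-W_1)^r\ \text{ in case (S)},\qquad T[W]=I-\sum_ic_iW_{t_i}\ \text{ in case (L)}.
\]
In this section, $t_i\in[1/\Lambda,1]$ and $c_i$ denote the limits of $n/n_i$ and of the coefficients along some sequence of operators (L). Let $\sigma(\lambda)$ be the number obtained by putting $W_t=e^{-t\lambda/2}$. Then
\begin{equation}\label{symbol}
\sigma(\lambda)>0\qquad\text{for }\lambda>0.
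\end{equation}
This is clear in case (S). In case (L), \eqref{lagrange} gives $\sigma(\lambda)\ge(\lambda/2\Lambda)^re^{-\lambda/2}/r!$.

Since $T[S]$ is not a convolution, \eqref{symbol} does not immediately describe its kernel. We shall see, however, that it is triangular with respect to Bessel functions, with $\sigma$ on the diagonal.

\begin{prop}[Liouville theorem]\label{liouville}
Let $m\ge1$ and $v\in C^m[0,\infty)$, with $H=v^{(m)}\in L^2\cap L^\infty$. If $T[S]v\in\Pi_{m-1}$, then $H=0$.
\end{prop}

\begin{proof}
We first show that $v$ extends to an entire function with
\begin{equation}\label{growth}
|v(z)|\le Ce^{C\sqrt{|z|}}.
\end{equation}
The constants in this proof may depend on $v$. Let $L=I-T[S]$ and $p=T[S]v$. For every $k\ge1$,
\[
v=L^kv+\sum_{j<k}L^jp.
\]
Since $L$ maps $\Pi_{m-1}$ into itself, the sum is a polynomial bounded by $C^k(1+|z|)^m$.

The operator $L^k$ is a linear combination of products $V=S_{\tau_1}\cdots S_{\tau_l}$, with $k\le l\le rk$ and $\tau_i\in[1/\Lambda,1]$. The moduli of the coefficients add up to at most $C^k$. We have $S_te^{-uy}=e^{-\psi_t(u)y}$, where $\psi_t(u)=(1-e^{-tu})/t$. So the kernel of $V$ has Laplace transform $e^{-y\Psi(u)}$, where $\Psi=\psi_{\tau_1}\circ\dots\circ\psi_{\tau_l}$ is a bounded Bernstein function. The kernel is thus compound Poisson:
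\[
Vv(y)=e^{-ay}\sum_{j\ge0}\frac{(ay)^j}{j!}\int v\,d\pi^{*j},\qquad a=\Psi(\infty),
\]
for some probability measure $\pi$. As in Kolmogorov's estimate for critical branching processes, we iterate
\[
\frac1{\psi_t(u)}=\frac t2+\frac t2\coth\frac{tu}2\ge\frac t2+\frac1u
\]
and obtain $a\le2\Lambda/k$. Also, $|v|\le C(1+y)^m$ and $S_t(1+y)^m\le C(1+y)^m$. Hence $Vv$ is entire, and
\[
|Vv(z)|\le e^{2a|z|}\,(V|v|)(|z|)\le C^ke^{4\Lambda|z|/k}(1+|z|)^m.
\]
It follows that $v$ is entire, and the choice $k=1+\lfloor\sqrt{|z|}\rfloor$ gives \eqref{growth}.

By Cauchy's estimate, $H$ also satisfies \eqref{growth}. Thus $H(\zeta_1^2+\zeta_2^2)$ is entire of exponential type on $\mathbb C^2$, and on $\rb^2$ it is radial and square integrable. By the Paley--Wiener theorem, its Fourier transform has compact support. In polar coordinates this says that, for some $b<\infty$ and $F\in L^2(0,b)$,
\begin{equation}\label{hankel}
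H=\int_0^bF(\lambda)j_\lambda\,d\lambda,\qquad j_\lambda(y)=J_0(2\sqrt{\lambda y})=\frac1{2\pi i}\oint e^{\lambda w-y/w}\,\frac{dw}w.
\end{equation}
The function $F$ is uniquely determined by $H$. We take the contour to be a large circle.

Next, $(S_tv)^{(m)}=K_tH$, where
\[
K_tH(y)=\ex\,H\big(t(N_{y/t}+U_1+\dots+U_m)\big)
\]
and the $U_i$ are uniform on $[0,1]$, all variables being independent. Therefore $T[K]H=0$. For complex $u$ we have $K_te^{-uy}=(\psi_t(u)/u)^me^{-\psi_t(u)y}$. We apply this under the contour integral in \eqref{hankel}, and take
\[
1/\psi_t(1/w)=w+t/2+O(1/w)
\]
as the new variable. This change of variable is biholomorphic near infinity, so
\[
K_tj_\lambda(y)=\frac{e^{-t\lambda/2}}{2\pi i}\oint e^{\lambda w-y/w}\Big(1+\sum_{k\ge1}d_k(\lambda)w^{-k}\Big)\frac{dw}w,
\]
with $d_k$ continuous and $|d_k|\le C^k$ on $[0,b]$. Comparing power series, we find
\[
\frac1{2\pi i}\oint e^{\lambda w-y/w}\frac{dw}{w^{k+1}}=\sum_{l\ge0}\frac{(-y)^l\lambda^{l+k}}{l!\,(l+k)!}=\int_0^\lambda\frac{(\lambda-\mu)^{k-1}}{(k-1)!}\,j_\mu(y)\,d\mu.
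\]
Consequently, $K_tH$ is again of the form \eqref{hankel}, with $F(\lambda)$ replaced by
\[
e^{-t\lambda/2}F(\lambda)+\int_\lambda^bk_t(\lambda,\mu)F(\mu)\,d\mu,
\]
where $k_t$ is bounded. Sums and products of such operators are again multipliers plus Volterra operators with bounded kernels, and the multipliers add and multiply. Hence $T[K]H=0$ implies
\[
\sigma(\lambda)|F(\lambda)|\le C\int_\lambda^b|F(\mu)|\,d\mu\qquad\text{a.e.}
\]
By \eqref{symbol} and Gronwall's lemma, $F$ vanishes on $[\eta,b]$ for every $\eta>0$. Thus $H=0$.
\end{proof}

We now pass from the Liouville theorem to an inequality by rescaling, a scheme familiar from elliptic regularity (cf.\ \cite{Simon}).

\begin{prop}\label{compact}
Let $m\ge2$ and $\eps>0$. For $n\ge n_\eps$ and all $f\in C[0,1]$,
\[
\omega^{m+1}(f,n^{-1/2})\le\eps\,\omega^m(f,n^{-1/2})+C_\eps\|T_nf\|.
\]
\end{prop}

\begin{proof}
Otherwise, along some sequence $n\to\infty$, there are operators $T_n$ and functions $f_n$ with
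\[
\omega^{m+1}(f_n,n^{-1/2})=1,\qquad\omega^m(f_n,n^{-1/2})\le1/\eps,\qquad\|T_nf_n\|\to0.
\]
We pass freely to subsequences, and allow constants to depend on $\eps$. In case (L), we may assume that $n/n_i$ and $c_i$ converge.

Let $u_n=(I-T_n)f_n$. Then $\|u_n-f_n\|\to0$ and $\|T_nu_n\|\to0$. By \eqref{jackson} and \eqref{deltaP}, $f_n$ is the sum of a function bounded by $C$ and a polynomial $P$ with $\|\delta_n^mP^{(m)}\|\le C$. Since $I-T_n$ is a combination of nonempty products of Bernstein operators, Lemma~\ref{deriv} yields
\begin{equation}\label{un}
\|\delta_n^ju_n^{(j)}\|\le C_j,\qquad j\ge m.
\end{equation}
On the other hand, $\omega^{m+1}(u_n,n^{-1/2})\to1$. So, by \eqref{K}, there are points $x_n$ with
\begin{equation}\label{xn}
\delta_n^{m+1}(x_n)\,|u_n^{(m+1)}(x_n)|\ge c>0.
\end{equation}
By symmetry we may suppose that $x_n\le1/2$. We may also suppose that either $nx_n\to\infty$, in which case we put $\xi_n=x_n$, or $nx_n$ converges, in which case we put $\xi_n=0$. Let $h_n=\delta_n(\xi_n)$, let $p_n\in\Pi_{m-1}$ be the Taylor polynomial of $u_n$ at $\xi_n$, and set
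\[
v_n(y)=(u_n-p_n)(\xi_n+h_ny).
\]
From \eqref{un} and \eqref{tempered},
\begin{equation}\label{vn}
|v_n^{(j)}(y)|\le C_j\Big(\frac{h_n}{\delta_n(\xi_n+h_ny)}\Big)^j\le C_j(1+|y|)^j\quad(j\ge m),\qquad|v_n(y)|\le C(1+|y|)^{2m}.
\end{equation}
Hence $v_n$ converges locally uniformly, with all derivatives, to a function $v$. Its domain is $\rb$ in the first case and $[0,\infty)$ in the second. By \eqref{xn}, $v^{(m+1)}\not\equiv0$.

Now write $B_k$ in the variable $y$, with $k\ge n$ and $n/k\to t>0$. By \eqref{tempered} and \eqref{absmom}, it preserves bounds of the form $C(1+|y|)^{2m}$, up to a constant factor. Suppose that $w_n\to w$ locally uniformly, under such a bound. Then $B_kw_n$ converges locally uniformly to $G_tw$ in the first case, by the central limit theorem, and to $S_tw$ in the second, by Poisson's theorem. The required uniform integrability is given by \eqref{absmom}.

Thus $T_nv_n$ tends to $T[G]v$ or to $T[S]v$, respectively. Since $T_np_n\in\Pi_{m-1}$ and $\|T_nu_n\|\to0$, the limit belongs to $\Pi_{m-1}$.

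In the first case the ratio in \eqref{vn} tends to $1$, because $nh_n\to\infty$. So $H=v^{(m)}$ is bounded, and $T[G]H=0$. That is, $\sigma(\xi^2)\widehat H=0$. By \eqref{symbol}, $\widehat H$ is supported at the origin, and hence $H$ is constant.

In the second case the ratio tends to $(1+y)^{-1/2}$. So $|H|\le C(1+y)^{-m/2}$, and Proposition~\ref{liouville} gives $H=0$. Both conclusions contradict $v^{(m+1)}\not\equiv0$.
\end{proof}

\section{The strong converse inequality}\label{converse}

For $n\ge\nu^2$, we define the realization functional
\[
R_n(f)=E_N(f)+n^{-r}\|AP_N\|,\qquad N=\lfloor\sqrt n\rfloor.
\]

\begin{thm}[Strong converse inequality]\label{sci}
For every $r$, all $n\ge\nu^2$ and all $f\in C[0,1]$,
\[
\|T_nf\|+e_n(f)\asymp R_n(f)+e_n(f).
\]
In case (S) we also have $e_n(f)\le C\min\{\|T_nf\|,R_n(f)\}$, so that $\|T_nf\|\asymp R_n(f)$.
\end{thm}

\begin{proof}
None of these quantities changes when an element of $\Pi_\nu$ is added to $f$. We may therefore assume that $\|f\|=E_\nu(f)$. Write $R=R_n(f)$ and $e=e_n(f)$, and recall that $\|P_M\|\le2\|f\|$. For bounded $n$ both sides are equivalent to $\|f\|$, so let $n$ be large.

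By \eqref{key2}, $\|T_nf\|\le CE_N(f)+\|T_nP_N\|\le C(R+e)$. This is the direct estimate. Next, \eqref{K} and \eqref{key1} give
\begin{equation}\label{odd}
\omega^{2r+1}(f,n^{-1/2})\le C(R+e).
\end{equation}

Let $0<\eta<1$ and $M=\lfloor\eta\sqrt n\rfloor$. We use \eqref{jackson} and \eqref{K}, and then Proposition~\ref{compact} with $m=2r+1$ and $\eps$ small in terms of $\eta$. Together with \eqref{odd}, they give
\begin{equation}\label{EM}
E_M(f)\le C\eta^{-2r-2}\omega^{2r+2}(f,n^{-1/2})\le\eta^2(R+e)+C_\eta\|T_nf\|,\qquad n\ge n_\eta.
\end{equation}
We now apply \eqref{key2} to $P_M$. If $\eta$ is small, the term $\|AP_M\|$ on its right hand side can be absorbed, whence
\[
n^{-r}\|AP_M\|\le C\big(\|T_nP_M\|+\eta^2e\big)\le C\big(\|T_nf\|+E_M(f)+\eta^2e\big).
\]
Moreover, $E_N(f)\le E_M(f)$, and $n^{-r}\|A(P_N-P_M)\|\le CE_M(f)$ by Lemma~\ref{norms}. Combining these bounds with \eqref{EM}, we find
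\[
R\le C_\eta\|T_nf\|+C\eta^2(R+e),
\]
with $C$ independent of $\eta$. Thus, for all small $\eta$,
\begin{equation}\label{final}
R\le C_\eta\|T_nf\|+C\eta^2e,\qquad n\ge n_\eta.
\end{equation}
This proves the first assertion.

Consider now case (S). A polynomial $P$ that vanishes at both endpoints satisfies $\|P\|\le C\|\vp^2P''\|$, as one sees by integrating twice. Since $A_1^jP$ vanishes at the endpoints for every $P$ and $j\ge1$, it follows that
\begin{equation}\label{poincare}
E_\nu(P)\le C\|AP\|\qquad\text{for every polynomial }P.
\end{equation}
Therefore $e\le n^{-r}(E_N(f)+E_\nu(P_N))\le CR$. With a small fixed $\eta$, \eqref{final} then gives $e\le CR\le C\|T_nf\|$ for large $n$.

Finitely many $n$ remain. On $\Pi_n$, the operator $B_n$ is triangular in the monomial basis, with diagonal entries $\prod_{j<k}(1-j/n)$ (cf.\ \cite{CW}). These are smaller than $1$ for $k\ge2$. The kernel of $T_n$ lies in $\Pi_n$, and hence equals $\Pi_1$. Since $I-T_n$ has finite rank, $T_n$ has closed range, and so $E_1(f)\le C_n\|T_nf\|$.
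\end{proof}

\begin{rmk}
Inequality \eqref{poincare} also holds in case (L) with $r=2$. Indeed, $A_2P=\frac18\vp^{4/3}(\vp^{8/3}P''')'$, and integration from the nearer endpoint gives $\|\vp^2P'''\|\le C\|A_2P\|$. Here $q(s)=(3s+1)/24$. Theorem~\ref{criterion} below then gives, for Butzer's first combination and all large $n$,
\[
\|f-2B_{2n}f+B_nf\|\asymp\omega^4(f,n^{-1/2})+n^{-2}E_2(f).
\]
\end{rmk}

\section{Comparison with the modulus of smoothness}\label{modulus}

Every $K$-functional $K(f,t)=\inf_g\{\|f-g\|+t|g|\}$, whatever the seminorm $|\cdot|$, has the property that $K(f,t)/t$ is nonincreasing in $t$. This property alone is enough for the negative part of the next result. We fix a sequence of operators $T_n$ of type (S) or (L).

\begin{thm}[Criterion]\label{criterion}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The polynomial $q$ has no zero on the imaginary axis.
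\item[(ii)] For all $f\in C[0,1]$ and $n\ge\nu^2$,
\[
\|T_nf\|+e_n(f)\asymp\omega^{2r}(f,n^{-1/2})+e_n(f).
\]
\item[(iii)] There is a functional $K(f,t)\ge0$, with $K(f,t)/t$ nonincreasing in $t$, such that, uniformly in $f$ and in large $n$,
\[
\|T_nf\|+n^{-r}\|f\|\asymp K(f,n^{-r})+n^{-r}\|f\|.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). As before, we may take $\|f\|=E_\nu(f)$ and $n$ large. Lemma~\ref{elliptic}, with $\gamma=0$, and Lemma~\ref{norms} show that $\|AP\|+\|P\|\asymp|P|_r$. Hence, by \eqref{K} and \eqref{jackson},
\[
R_n(f)+e_n(f)\asymp\omega^{2r}(f,n^{-1/2})+e_n(f),
\]
and (ii) follows from Theorem~\ref{sci}. By \eqref{K}, (ii) implies (iii).

Assume (iii). Then $n^r\|T_nf\|\le C(k^r\|T_kf\|+\|f\|)$ for $k\ge n$. For a polynomial $f$, we let $k\to\infty$ and use Proposition~\ref{voro}, to obtain
\[
n^r\|T_nf\|\le C(\|Af\|+\|f\|).
\]
By density this holds for all $f\in C^\infty[0,1]$. Theorem~\ref{sci} and \eqref{odd} then give, for large $n$,
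\begin{equation}\label{false}
n^r\omega^{2r+1}(f,n^{-1/2})\le C(\|Af\|+\|f\|).
\end{equation}
Taking real and imaginary parts, we may allow $f$ to be complex valued.

Suppose that $q(i\tau)=0$ for some $\tau\in\rb$. Fix $\chi\in C_c^\infty((0,\infty))$ with $\chi=1$ on $[1,3]$, and let $\ell=\frac12\log n$. Define $f\in C^\infty[0,1]$ by
\[
xf^{(r+1)}(x)=g(x)=x^{i\tau}\Gamma(x),\qquad\Gamma(x)=\ell\,\chi\big(\ell^{-1}\log(1/x)\big),\qquad f^{(j)}(1)=0\quad(0\le j\le r).
\]
Uniformly in $n$, we have $|\Gamma|\le C\log(1/x)$ and $|\theta^k\Gamma|\le C$ for $k\ge1$. Since $q(i\tau)=0$, the function $q(\theta)g=x^{i\tau}q(i\tau+\theta)\Gamma$ is uniformly bounded. By \eqref{theta} and integration, the other terms in \eqref{euler} are $O(x(1+\log^2x))$, and $f$ is uniformly bounded. Thus $\|Af\|+\|f\|\le C$.

On $[n^{-3/2},n^{-1/2}]$, however,
\[
f^{(2r+1)}(x)=\ell\,(i\tau-1)\cdots(i\tau-r)\,x^{i\tau-r-1}.
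\]
Take $x=1/n$ and $h=\eta n^{-1/2}$, with $\eta>0$ small and fixed. Then $\Delta^{2r+1}_{h\vp}f(x)$ equals $(h\vp(x))^{2r+1}$ times an average of $f^{(2r+1)}$ over points of the form $(1+O(\eta))/n$. Its modulus is therefore at least $c\,n^{-r}\log n$. This contradicts \eqref{false}, and (i) follows.
\end{proof}

\begin{rmk}
Inequalities between $\|AP\|$ and weighted derivatives were used for (S) in \cite{Draganov}. As we recall it, a condition on the zeros of an auxiliary polynomial also appears in the work of Xie and Zhou on linear combinations \cite{Xie,XZ}. We claim no priority for Lemma~\ref{elliptic}, and we use no result of these works.
\end{rmk}

In case (S), condition (i) is evident from \eqref{Aq}. For case (L) we have the following lemma, proved in Appendix~\ref{zeros:ap}. Together with Theorems~\ref{sci} and~\ref{criterion}, it completes the proof of Theorem~\ref{main}.

\begin{lem}\label{zeros}
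In case (L), $q(0)=0$ for every odd $r\ge3$. If $r+1$ is prime, or if $r$ is a power of $2$, then $q$ has no zero on the imaginary axis.
\end{lem}

\appendix

\section{Postponed proofs}\label{app}

\subsection{Proof of the derivative estimates}

\begin{proof}[Proof of Lemma~\ref{norms}]
The derivatives of $P$ at $1/2$ of order less than $2k$ are bounded by $C|P|_k$. Integrating from $1/2$, we see that $|P^{(j)}|/|P|_k$ is $O(\vp^{-2(j-k)})$ for $k<j\le2k$, is $O(|\log\vp|)$ for $j=k$, and is $O(1)$ for $j<k$. This proves the first inequality. The second follows from \eqref{markov}.

For the third, the first inequality bounds each term of $A_jP$ by $C|P|_{j+k}$. If $k\ge1$, Leibniz's rule bounds $\vp^{2k}(A_jP)^{(2k)}$ by a sum of terms
\[
C\vp^{2k+2(i-j-l)_+}|P^{(i+2k-l)}|,\qquad j<i\le2j,\quad0\le l\le2k.
\]
The first inequality, with $j+k$ in place of $k$, applies to each of them.
\end{proof}

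\begin{proof}[Proof of Lemma~\ref{deriv}]
Fix $x$, write $\delta=\delta_n(x)$, and let $\|\delta_n^mg^{(m)}\|\le1$. Subtracting from $g$ its Taylor polynomial of degree $m-1$ at $x$ does not affect $(B_kg)^{(j)}$. After this, \eqref{tempered} gives $|g(y)|\le(1+|y-x|/\delta)^{2m}$.

Let $z$ be complex, with $|z-x|\le\delta$. If $x\ge2\delta$, then $|z|-\re z\le\delta^2/x\le2/n$. If $x<2\delta$, then $\delta\le3/n$ and $|z|\le9/n$. The same reasoning applies to $1-z$. Hence $s=|z|+|1-z|$ lies in $[1,1+C/n]$, and $x'=|z|/s$ satisfies $|x'-x|\le C\delta$. By \eqref{tempered} and \eqref{absmom},
\[
|B_kg(z)|\le s^k\,(B_k|g|)(x')\le C.
\]
Cauchy's estimate concludes the proof.
\end{proof}

\subsection{Proof of the asymptotic formula}

\begin{proof}[Proof of Proposition~\ref{voro}]
We first show that, for each $k\ge0$,
\begin{equation}\label{expansion}
\Big\|B_nP-P-\sum_{j=1}^kn^{-j}A_jP\Big\|\le Cn^{-k-1}|P|_{k+1}.
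\end{equation}
Expand $P$ about $x$ up to order $2k+1$. By \eqref{tempered} and \eqref{deltaP}, the remainder at $y$ is at most
\[
Cn^{-k-1}|P|_{k+1}\big(1+|y-x|/\delta_n(x)\big)^{4k+4},
\]
so its contribution has the required size, by \eqref{absmom}. By \eqref{moments}, the terms still unaccounted for are $n^{-j}a_{j,i}P^{(i)}$, with $k<j<i\le2k+1$. For these, \eqref{schur} and Lemma~\ref{norms} give
\[
\|\vp^{2(i-j)}P^{(i)}\|\le Cn^{j-k-1}\|\vp^{2(i-k-1)}P^{(i)}\|\le Cn^{j-k-1}|P|_{k+1}.
\]
This proves \eqref{expansion}.

In case (L), we apply \eqref{expansion} with $k=r$ to each $B_{n_i}$, and use \eqref{lagrange} for $F(t)=t^j$, $0\le j\le r$. The result follows with $\kappa_n=(-1)^rn^r/(n_1\cdots n_r)$.

In case (S), let $U=B_n-I$ and $V=A_1/n$. By \eqref{expansion},
\[
(U-V)P=\sum_{j=2}^{k+1}n^{-j}A_jP+Q,\qquad Q\in\Pi_M,\quad\|Q\|\le Cn^{-k-2}|P|_{k+2}.
\]
Since $M^2\le n$, Lemma~\ref{norms} yields
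\[
|(U-V)P|_k\le Cn^{-2}|P|_{k+2},\qquad|UP|_k+|VP|_k\le Cn^{-1}|P|_{k+1}.
\]
The identity $U^r-V^r=\sum_{j<r}U^j(U-V)V^{r-1-j}$ now gives the result, with $\kappa_n=(-1)^r$.
\end{proof}

\subsection{Proof of the statements on the zeros of $q$}\label{zeros:ap}

\begin{proof}[Proof of Lemma~\ref{zeros}]
Write $\log((e^z-1)/z)=\sum_{k\ge1}\gamma_kz^k$. This function is $z/2$ plus an even function, and $q(0)=\gamma_r$. The first assertion follows.

For $r=1$, $q$ is a nonzero constant. In the other cases it suffices to show that $q(s)$ and $q(-s)$ are coprime in $\mathbb Q[s]$, since an imaginary zero of $q$ is a zero of both.

Let $r=p-1$, with $p$ an odd prime. The numbers $\gamma_1,\dots,\gamma_{r-1}$ and $\gamma_r-1/p!$ are $p$-integral. So the constant term of $q$ has $p$-adic valuation $-1$, the other coefficients are $p$-integral, and the leading one, $1/(2^rr!)$, is a unit. By Eisenstein's criterion, applied to the reversal of $pq$, the polynomial $q$ is irreducible. Its degree is odd and $q(0)\ne0$, so $q(-s)$ is not a multiple of $q(s)$.

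Now let $r\ge2$ be a power of $2$; we work over the $2$-adic integers $\zb_2$. By Legendre's formula, $(e^{2z}-1)/(2z)$ has coefficients in $\zb_2$ and is congruent modulo $2$ to $\sum_{i\ge0}z^{2^i-1}$. The generating function $\mathcal C(z)$ of the Catalan numbers satisfies the same congruence. Put
\[
U(s)=2^rs\,q(s)=[z^r]\Big(\frac{e^{2z}-1}{2z}\Big)^s,\qquad V(s)=[z^r]\,\mathcal C(z)^s=\frac{s}{r!}\prod_{j=1}^{r-1}(s+r+j).
\]
Then $W=(U-V)/2$ takes values in $\zb_2$ at the nonnegative integers. It is therefore a $\zb_2$-combination of $\binom si$, $i\le r$. For $1\le i\le r$ we have
\[
\binom{rt}i=\frac{rt}i\prod_{0<l<i}\Big(\frac{rt}l-1\Big)\in\zb_2[t].
\]
By Vandermonde's identity, $W(s_0+rt)\in\zb_2[t]$ for every integer $s_0$.

Take $s_j=-r-j$, with $1\le j<r$. The other zeros of $V$ differ from $s_j$ by integers not divisible by $r$, and
\[
rV'(s_j)=\pm\frac{r+j}{j\binom{r-1}j}
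\]
is a $2$-adic unit. Hence $U(s_j+rt)\equiv V(s_j+rt)\equiv t\pmod2$. By Hensel's lemma, $q$ has a zero in $\zb_2$ congruent to $s_j$ modulo $2r$. These $r-1$ zeros are distinct, so there are no others. The sum of any two of them, equal or not, is congruent to $-(j+j')\not\equiv0$ modulo $2r$. Thus $q(s)$ and $q(-s)$ are coprime.
\end{proof}

\end{document}
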